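\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Second-order boundary estimates in Lipschitz domains]{Second-order boundary estimates for quasilinear elliptic equations: the exact condition on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $W^{1,2}$ regularity up to the boundary of the fields $a(|\nabla u|)^k\nabla u$, where $u$ solves an equation of $p$-Laplace type in an arbitrary bounded Lipschitz domain. For the Dirichlet problem, this regularity holds if and only if the field is square integrable against an explicit weight that measures the oscillation of the normal. The same condition is sufficient for the Neumann problem. Among $C^{1,\alpha}$ domains, and for either boundary condition, the admissible ones are exactly those of class $W^{3/2,2}$. This is half a derivative less than the usual curvature assumptions. We also obtain an endpoint estimate, and a weak-type bound for the inverse of the gradient.
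\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with outer unit normal $\nu$. We consider the Dirichlet problem
\begin{equation}\label{Dir}
-\dv(a(|\nabla u|)\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and, for $f$ with zero mean, the Neumann problem
\begin{equation}\label{Neu}
-\dv(a(|\nabla u|)\nabla u)=f\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega .
\end{equation}
Throughout, $a\in C^1(0,\infty)$ is positive and
\begin{equation}\label{conda}
-1<i_a:=\inf_{t>0}\frac{ta'(t)}{a(t)}\le\sup_{t>0}\frac{ta'(t)}{a(t)}=:s_a<\infty .
\end{equation}
The model is $a(t)=t^{p-2}$ with $p>1$. We write
\[
V=a(|\nabla u|)\nabla u,\qquad Z=a(|\nabla u|)^k\nabla u,
\]
both fields being zero where $\nabla u=0$.

Spadaro and Vuono \cite[Theorem 1.1]{SV} proved that $Z\in W^{1,2}(\Omega)$ for a range of $k$ that can be written as
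\begin{equation}\label{condk}
m_k:=1+\min\{(2k-1)i_a,\,(2k-1)s_a\}>0 .
\end{equation}
They assume $f\in W^{1,1}\cap L^{n,1}$ and $\partial\Omega\in W^2L^{n-1,1}$ if $n\ge3$. If $n=2$, they assume $f\in W^{1,1}\cap L^r$ with $r>2$ and $\partial\Omega\in W^2L\log L$.

Our aim is to find the exact condition on the boundary under which this conclusion holds. It does not involve curvature. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Sigma(x,r)=\partial\Omega\cap B_r(x)$, and let $\nu_{x,r}$ be the mean of $\nu$ over $\Sigma(x,r)$. For $x\in\Omega$ we set
\begin{equation}\label{kappa}
\kappa(x)=1+\sup_{r\ge2d(x)}\frac1r\Big(\fint_{\Sigma(x,r)}|\nu-\nu_{x,r}|^2\,d\mathcal H^{n-1}\Big)^{1/2}.
\end{equation}
This weight depends only on $\Omega$. It is $O(d^{\alpha-1})$ in a $C^{1,\alpha}$ domain. In a polygon it is comparable to the inverse of the distance from the vertices.

\begin{theorem}\label{main}
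Let $\Omega$ be any bounded Lipschitz domain and let $k$ satisfy \eqref{condk}. Let $f\in BV(\Omega)\cap L^r(\Omega)$, where $r\ge n$ and $r>2$.
\begin{enumerate}
\item[(a)] If $u$ is a weak solution of \eqref{Dir} or \eqref{Neu} and $\kappa Z\in L^2(\Omega)$, then $Z\in W^{1,2}(\Omega)$ and
\[
\|Z\|_{W^{1,2}(\Omega)}\le C\|\kappa Z\|_{L^2(\Omega)}+C_f .
\]
\item[(b)] If $u$ is the weak solution of \eqref{Dir} and $Z\in W^{1,2}(\Omega)$, then
\[
\|\kappa Z\|_{L^2(\Omega)}\le C\|Z\|_{W^{1,2}(\Omega)} .
\]
\end{enumerate}
Here $C=C(a,k,\Omega)$, and $C_f$ depends also on $r$, $\|f\|_{BV}$ and $\|f\|_{L^r}$. In particular, for the Dirichlet problem,
\[
a(|\nabla u|)^k\nabla u\in W^{1,2}(\Omega)\iff\kappa\,a(|\nabla u|)^k\nabla u\in L^2(\Omega).
\]
\end{theorem}

We write $\partial\Omega\in W^{3/2,2}$ if $\nu\in W^{1/2,2}(\partial\Omega)$. Equivalently, the Lipschitz functions whose graphs describe $\partial\Omega$ are locally in $W^{3/2,2}$. This holds exactly when $\kappa\in L^2(\Omega)$; see Lemma \ref{sharp}. For solutions with bounded gradient in such domains we reach the endpoint of the scale.

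\begin{theorem}\label{endpoint}
Let $\Omega$ be a bounded Lipschitz domain with $\partial\Omega\in W^{3/2,2}$, and let $f\in BV(\Omega)\cap L^n(\Omega)$. Let $u$ be a weak solution of \eqref{Dir} or \eqref{Neu} with $\nabla u\in L^\infty(\Omega)$. Then
\begin{equation}\label{weak}
\sup_{t>0}\ \frac1t\int_{\{|V|\le t\}}|DV|^2\,dx<\infty .
\end{equation}
Moreover, $Z\in W^{1,2}(\Omega)$ for every $k\in\R$ such that
\begin{equation}\label{dini}
\int_0^1a(t)^{2k-1}\,dt<\infty .
\end{equation}
If \eqref{dini} fails, there is $f\in C_c^\infty(\Omega)$ such that $Z\notin W^{1,2}(\Omega)$ for both problems.
\end{theorem}

\begin{remark}
Theorem \ref{endpoint} contains \cite[Theorem 1.1]{SV}. Indeed, \eqref{condk} implies \eqref{dini}. The domains of \cite{SV} are of class $W^{3/2,2}$, because locally $L^{n-1,1}\subset L^2$ for $n\ge3$, and $L\log L\subset W^{-1/2,2}$ on the line. Finally, $\nabla u$ is bounded in that setting by the estimates of Cianchi and Maz'ya \cite{CM11,CM15}; this bound is also the starting point of \cite{SV}.
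\end{remark}

For $C^{1,\alpha}$ domains the criterion is purely geometric, and it is necessary for both boundary conditions.

\begin{theorem}\label{geom}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain for some $\alpha\in(0,1)$, and let $k$ satisfy \eqref{condk}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\partial\Omega\in W^{3/2,2}$.
\item[(ii)] $Z\in W^{1,2}(\Omega)$ for every solution of \eqref{Dir} or \eqref{Neu} with $f\in BV(\Omega)\cap L^r(\Omega)$, $r>n$.
\item[(iii)] $Z\in W^{1,2}(\Omega)$ for the solution of \eqref{Dir} with $f=1$.
\item[(iv)] $Z\in W^{1,2}(\Omega)$ for every solution of \eqref{Neu} with $f\in C^\infty(\overline\Omega)$.
\end{enumerate}
\end{theorem}

Thus every $C^{1,\alpha}$ domain with $\alpha>1/2$ is admissible. A $C^{1,1/2}$ domain whose boundary contains a piece of the graph of $\sum_{j\ge1}2^{-3j/2}\cos(2^jx_1)$ is not. The two-sided estimate of Cianchi and Maz'ya \cite{CM18} extends down to the same threshold.

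\begin{corollary}\label{L2}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain with $1/2<\alpha<1$. Let $f\in L^2(\Omega)$, and let $u$ be the generalized solution of \eqref{Dir} or \eqref{Neu}. Then, with $C=C(a,\Omega)$,
\[
C^{-1}\|f\|_{L^2(\Omega)}\le\|a(|\nabla u|)\nabla u\|_{W^{1,2}(\Omega)}\le C\|f\|_{L^2(\Omega)} .
\]
\end{corollary}

\begin{remark}
Part (b) of Theorem \ref{main} is false for an individual Neumann solution when $n\ge3$. In $\Omega=(0,1)^n$, the field $V=x_n(1-x_n)e_n$ is the stress of such a solution. It is smooth, but $\kappa V$ is not square integrable near $\{x_1=x_2=0\}$. For the Neumann problem we prove necessity only in the form given in Theorem \ref{geom}.
\end{remark}

Estimate \eqref{weak} also gives a limiting form of the results of \cite{SV} on the inverse of the gradient.

\begin{theorem}\label{inverse}
Under the assumptions of Theorem \ref{endpoint}, suppose that $|f|\ge\tau>0$ a.e.\ in a measurable set $E\subset\Omega$. Then $1/|V|\in L^{1,\infty}(E)$. If $E=\Omega$ and $s_a>1$, then $u\in W^{2,1}(\Omega)$ and
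\[
D^2u\in L^{\frac{s_a+1}{s_a},\infty}(\Omega).
\]
\end{theorem}

Let us compare these results with earlier work. Interior weighted Hessian estimates in the range \eqref{condk} go back to Damascelli and Sciunzi \cite{DS}. Montoro, Muglia and Sciunzi \cite{MMS} carried them to the boundary of $C^3$ domains. Cianchi and Maz'ya \cite{CM18} treated $k=1$ with $f\in L^2$, in convex domains and under a sharp summability condition on the curvatures; see \cite{ACCFM} for anisotropic operators. That approach was extended to other values of $k$ in \cite{SSV,SV}. More recently, Kim \cite{Kim} found the sharp Besov conditions on the source, with boundary estimates, and a sharp Dini condition on the weight for bounded $BV$ data. Condition \eqref{dini} is of this Dini type, and we claim no novelty for its form. Interior $W^{1,q}$ estimates for the stress are proved in \cite{DKM}.

What is new here is the class of domains. To our knowledge, the earlier global theorems for these fields require either convexity or a second fundamental form. For linear equations, the role of $W^{3/2,2}$ and of its multipliers was discovered by Maz'ya and Shaposhnikova \cite[Chapter 14]{MS}. The idea that a rough normal obstructs regularity through the trace of the gradient appears in Costabel's counterexample \cite{Co}, which follows Filonov.

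The proofs in \cite{CM18,SV} approximate the domain and use an integral identity that contains the curvature. We work instead with the solution itself. After a flattening and a reflection, it solves an interior equation for a rough metric whose oscillation is controlled by $\kappa$. We test the equation for difference quotients with truncations, in the spirit of Boccardo and Gallou\"et \cite{BG}. For one fixed direction, the error produced by the metric is too large. The key point is that its \emph{average over all directions} has exactly the right size, by a Caccioppoli inequality.

\medskip
\noindent\textbf{Organization.} Section \ref{S2} fixes the setting, and Section \ref{S3} contains the reflection and two auxiliary estimates. In Section \ref{S4} we prove an integral inequality on the level sets of $|\nabla u|$. Section \ref{S5} contains the proofs of the main results, and Section \ref{S6} that of Theorem \ref{inverse}.

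\section{Function spaces and weak solutions}\label{S2}

Unless otherwise stated, $C$ and $c$ are positive constants that depend only on $a$, $\Omega$ and fixed exponents. We put $U=|\nabla u|$, $b(t)=ta(t)$ and $B(t)=\int_0^tb$. By \eqref{conda}, $B(t)\approx tb(t)$ and
\begin{equation}\label{growth}
\lambda^{1+i_a}b(t)\le b(\lambda t)\le\lambda^{1+s_a}b(t)\qquad(\lambda\ge1,\ t\ge0).
\end{equation}
The map $\xi\mapsto a(|\xi|)\xi$ is a $C^1$ diffeomorphism of $\R^n\setminus\{0\}$. Its differential is symmetric, with eigenvalues comparable to $a(|\xi|)$.

We write $\|f\|_{BV}=\|f\|_{L^1(\Omega)}+|Df|(\Omega)$, and $T_\lambda$ for the truncation at the levels $\pm\lambda$. By the coarea formula, $\|f-T_\lambda f\|_{BV}\to0$ as $\lambda\to\infty$ for every $f\in BV(\Omega)$.

\subsection{Weak solutions}
Let $W^{1,B}(\Omega)$ be the Orlicz--Sobolev space built on $B$, and let $f\in L^n(\Omega)$. A weak solution of \eqref{Dir} is a function $u\in W_0^{1,B}(\Omega)$ with $\int_\Omega V\cdot\nabla\phi=\int_\Omega f\phi$ for all $\phi\in W_0^{1,B}(\Omega)$. For \eqref{Neu}, replace $W_0^{1,B}$ by $W^{1,B}$. We use three known results.

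\begin{enumerate}
\item[(R1)] For every weak solution, $V\in W^{1,2}_{\rm loc}(\Omega)$ \cite[Theorem 2.1]{CM18}. In particular, $|f|\le\sqrt n\,|DV|$ a.e.
\item[(R2)] If $\partial\Omega\in C^{1,\alpha}$ and $f\in L^r$ with $r>n$, then $u\in C^{1,\beta}(\overline\Omega)$ for some $\beta>0$. The estimate is local: the norm in $\overline\Omega\cap B_1$ is bounded in terms of the $C^{1,\alpha}$ character of the boundary, $\|f\|_{L^r(\Omega\cap B_2)}$ and $\int_{\Omega\cap B_2}(|u|+B(U))$ \cite[Theorems 1.1--1.3]{An}.
\item[(R3)] For $f\in L^2(\Omega)$, each problem has a unique generalized solution (up to constants for \eqref{Neu}). Along a subsequence, its gradient is the a.e.\ limit of the gradients of the weak solutions with smooth data $f_j\to f$ in $L^2$. Moreover, $\|V\|_{L^1}\le C\|f\|_{L^1}$ \cite{CM17,CM18}.
\end{enumerate}

For $k\in\R$ we set
\begin{equation}\label{omega}
\omega(t)=ta(t)^{2k-1},\qquad\Xi=\frac{\omega(U)}{b(U)}\,|DV|^2\,\one_{\{U>0\}},\qquad\text{so that}\quad|Z|^2=\omega(U)b(U).
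\end{equation}
Take $\chi_j\in C_c^1(0,\infty)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $[1/j,j]$ and $|t\chi_j'(t)|\le C$. Then $\chi_j(U)Z$ is a $C^1_c$ function of $V$, and $|D(\chi_j(U)Z)|^2\le C\Xi$ by (R1). Letting $j\to\infty$, we find that
\begin{equation}\label{chain}
Z\in L^2(\Omega),\ \ \Xi\in L^1(\Omega)\quad\Longrightarrow\quad Z\in W^{1,2}(\Omega),\ \ \int_\Omega|DZ|^2\le C\int_\Omega\Xi .
\end{equation}

\subsection{Traces and the weight $\kappa$}

\begin{lemma}\label{sharp}
For $Y\in W^{1,2}(\Omega;\R^n)$, let
\[
Y^\sharp(x)=\sup_{r\ge2d(x)}\frac1r\Big(\fint_{\Sigma(x,r)}|Y-Y(x)|^2\,d\mathcal H^{n-1}\Big)^{1/2}.
\]
Then $\|Y^\sharp\|_{L^2(\Omega)}\le C\|Y\|_{W^{1,2}(\Omega)}$. Moreover, $\kappa\in L^2(\Omega)$ if and only if $\partial\Omega\in W^{3/2,2}$.
\end{lemma}

\begin{proof}
Extend $Y$ to $\R^n$. It suffices to consider $r\le2\operatorname{diam}\Omega$, and then $\mathcal H^{n-1}(\Sigma(x,r))\approx r^{n-1}$. Let $q=2n/(n+1)\in(1,2)$, which is the exponent for which $W^{1,q}$ has traces in $L^2$. The trace and Poincar\'e inequalities give
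\[
\Big(\fint_{\Sigma(x,r)}|Y-Y_{B_{2r}(x)}|^2\Big)^{1/2}\le Cr\Big(\fint_{B_{2r}(x)}|DY|^q\Big)^{1/q}.
\]
Also $|Y(x)-Y_{B_{2r}(x)}|\le Cr\,\mathcal M(|DY|)(x)$ for a.e.\ $x$, where $\mathcal M$ is the maximal operator. Hence $Y^\sharp\le C\mathcal M(|DY|^q)^{1/q}$, and the first claim follows.

If $\nu\in W^{1/2,2}(\partial\Omega)$, then $\nu$ is the trace of some $Y\in W^{1,2}(\Omega)$, and $\kappa\le1+Y^\sharp\in L^2$. Conversely, let $y,y'\in\partial\Omega$ and $r=|y-y'|$. The set $\{x\in\Omega\cap B_r(y):d(x)\ge cr\}$ has measure at least $cr^n$. By Fubini's theorem, for a large constant $C_0$,
\[
\iint_{\partial\Omega\times\partial\Omega}\frac{|\nu(y)-\nu(y')|^2}{|y-y'|^n}\le C\int_\Omega\frac{dx}{d(x)^{2n}}\iint_{\Sigma(x,C_0d(x))^2}|\nu(y)-\nu(y')|^2\le C\int_\Omega\kappa^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{parallel}
Let $u\in W_0^{1,1}(\Omega)$ and $\nabla u=P(Y)$, where $Y\in W^{1,2}(\Omega;\R^n)$ and $P:\R^n\to\R^n$ is continuous. Then $P(Y)$ is parallel to $\nu$ a.e.\ on $\partial\Omega$, where $Y$ is understood as a trace.
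\end{lemma}

\begin{proof}
Locally $\Omega=\{x_n>\varphi(x')\}$. Put $\hat u(x',t)=u(x',\varphi(x')+t)$, define $\hat Y$ likewise, and let $\xi(x')=P(\hat Y(x',0))$. For a.e.\ $x'$, both $\hat u$ and $\hat Y$ are absolutely continuous in $t\ge0$. Hence $\hat Y(x',t)\to\hat Y(x',0)$ and $\hat u(x',t)/t\to\xi_n(x')$ as $t\to0$.

Since $D\hat Y\in L^1$, we can choose a sequence of heights $t\to0$ at which $\hat u(\cdot,t)$ and $\hat Y(\cdot,t)$ are Sobolev functions and $t\|\nabla'\hat Y(\cdot,t)\|_{L^1}\to0$. Fix $i<n$. Along this sequence,
\[
\sup_{0\le\tau\le t}|\hat Y(x'+\tau e_i,t)-\hat Y(x',0)|\to0\quad\text{in measure.}
\]
As $\partial_i\hat u=P_i(\hat Y)+P_n(\hat Y)\partial_i\varphi$, it follows that
\[
\frac{\hat u(x'+te_i,t)}{t}-\frac{\hat u(x',t)}t\longrightarrow\xi_i+\xi_n\partial_i\varphi\quad\text{in measure.}
\]
Both terms on the left tend to $\xi_n$ in measure. Thus $\xi_i+\xi_n\partial_i\varphi=0$ a.e.
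\end{proof}

\section{Preliminary results}\label{S3}

\subsection{Flattening and reflection}
We begin with the classical mollified flattening of a Lipschitz graph. We correct it by a horizontal shear, so that the metric can be reflected. Let $R(y',t)=(y',-t)$.

\begin{lemma}\label{flat}
Let $x_0\in\partial\Omega$. There are a ball $\OO$ centred at $0$ and a bi-Lipschitz map $\Phi$, from $\OO^+=\OO\cap\{t>0\}$ onto the intersection of $\Omega$ with a neighbourhood of $x_0$, with the following properties. The map $\Phi$ is smooth in $\OO^+$ and takes $\{t=0\}$ into $\partial\Omega$. Put $g=D\Phi^TD\Phi$ and $K=\kappa\circ\Phi$, and extend them to $\OO$ by $g(Ry)=Rg(y)R$ and $K(Ry)=K(y)$. Then $|D^2\Phi|\le CK$ in $\OO^+$, and for every ball $Q\subset\OO$ of radius $h$,
\begin{equation}\label{oscg}
\fint_Q|g-g_Q|^2\le Ch^2\operatorname*{ess\,inf}_QK^2 .
\end{equation}
\end{lemma}

\begin{proof}
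Assume that $x_0=0$ and that $\Omega=\{x_n>\varphi(x')\}$ near $0$, with $\varphi$ $L$-Lipschitz on $\R^{n-1}$. Let $\phi$ be an even mollifier on $\R^{n-1}$, and write $\phi_t=t^{1-n}\phi(\cdot/t)$. Let $X=-\nabla\varphi/(1+|\nabla\varphi|^2)$. For a small $\delta>0$, define $\Phi=\Phi_1\circ\Phi_2$, where
\[
\Phi_1(y',t)=\big(y',\,t+\phi_{\delta t}*\varphi(y')\big),\qquad\Phi_2(y',t)=\big(y'+t\,\phi_{t/\delta}*X(y'),\,t\big).
\]
Both maps are Lipschitz, and $|\partial_t(\phi_{\delta t}*\varphi)|+|t\nabla'(\phi_{t/\delta}*X)|\le C\delta\le\frac12$. Hence $\Phi_2$ is a bi-Lipschitz map of the upper half-space onto itself, and $\Phi_1$ is a bi-Lipschitz map of the upper half-space onto the epigraph of $\varphi$.

If $\varphi(y')=\ell\cdot y'$, then $\Phi$ is a linear map $P_\ell$. Its columns are $(e_i,\ell_i)$ for $i<n$, and $(-\ell,1)/(1+|\ell|^2)$. The last column is orthogonal to the others, so $g_\ell=P_\ell^TP_\ell$ satisfies $Rg_\ell R=g_\ell$.

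For general $\varphi$, each entry of $D\Phi_j$ and of $tD^2\Phi_j$ is a constant plus a finite sum of terms $\chi_t*\partial_i\varphi$ or $\chi_t*X_i$, with fixed kernels $\chi\in C_c^\infty$. Moreover, $X$ is a Lipschitz function of $\nabla\varphi$, and $\Phi_2$ preserves $t$ and moves points by at most $t$. We subtract the same expressions for a linear function and use the chain rule. For $|\ell|\le L$ this gives
\begin{equation}\label{model}
|D\Phi(y',t)-P_\ell|+t|D^2\Phi(y',t)|\le C\fint_{B'_{Ct}(y')}|\nabla\varphi-\ell| .
\end{equation}
Since $Rg_\ell R=g_\ell$, the same bound holds for $|g-g_\ell|+|t||Dg|$ on both sides of $\{t=0\}$, with $|t|$ in place of $t$.

Let $\beta(y',r)$ be the $L^2$ mean oscillation of $\nabla\varphi$ on $B'_r(y')$. The vector $\nabla\varphi=-\nu'/\nu_n$ is a Lipschitz function of $\nu$ on the relevant range. Hence, if $\OO$ is small,
\[
\beta(y',r)\le CrK(y',t)\qquad\text{for }(y',t)\in\OO,\quad0<|t|\le r\le C\operatorname{diam}\OO .
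\]
With \eqref{model}, this gives $|D^2\Phi|\le CK$. Now let $(y',t)\in Q$ with $t\ne0$. If $h\le|t|/4$, then $|Dg|\le C\beta(y',C|t|)/|t|$ throughout $Q$. If $h>|t|/4$, then Jensen's inequality and Fubini's theorem give $\fint_Q|g-g_\ell|^2\le C\beta(y',Ch)^2$, where $\ell$ is the mean of $\nabla\varphi$ on $B'_{Ch}(y')$. In both cases \eqref{oscg} follows.
\end{proof}

The metric $g$ takes values in the set $\mathcal G$ of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$, where $\Lambda=\Lambda(\Omega)\ge1$. For $g\in\mathcal G$ put
\[
\A(g,\xi)=\sqrt{\det g}\ a\big(\sqrt{g^{-1}\xi\cdot\xi}\,\big)\,g^{-1}\xi .
\]
Extend $v=u\circ\Phi$ and $\tilde f=f\circ\Phi$ to $\OO$, as odd functions for \eqref{Dir} and as even functions for \eqref{Neu}. Then $v\in W^{1,B}(\OO)$ is a weak solution of
\begin{equation}\label{refl}
-\dv\A(g,\nabla v)=F\quad\text{in }\OO,\qquad F=\sqrt{\det g}\,\tilde f .
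\end{equation}
To see this, split a test function into its even and odd parts, and use $\A(RgR,\pm R\xi)=\pm R\A(g,\xi)$. The part with the parity of $v$ is admissible in the original problem. The other part contributes zero to both sides. By the trace theorem for $BV$ functions, we also have $\|\tilde f\|_{BV(\OO)}\le C\|f\|_{BV}$.

\subsection{Two estimates for the reflected operator}
In this subsection the constants depend only on $n,i_a,s_a,\Lambda$.

\begin{lemma}\label{alg}
Let $g,g'\in\mathcal G$ and $\xi,\xi'\in\R^n$, with $M=|\xi|+|\xi'|>0$ and $m=\min\{|\xi|,|\xi'|\}$. Put
\[
\mathsf X=\A(g,\xi)-\A(g',\xi'),\qquad\mathsf D=a(M)|\xi-\xi'|^2,\qquad\mathsf R=|g-g'|^2B(m).
\]
Then $\mathsf X\cdot(\xi-\xi')\ge c\mathsf D-C\mathsf R$ and $|\mathsf X|^2\le Ca(M)(\mathsf D+\mathsf R)$.
\end{lemma}

\begin{proof}
For $g=g'$ this is standard, because $D_\xi\A\approx a(|\xi|)I$ and $\int_0^1a(|\xi'+\tau(\xi-\xi')|)\,d\tau\approx a(M)$; see \cite{DE}. In general, change the metric in the term that contains the shorter vector. This produces an error of size $e\le C|g-g'|b(m)$. It suffices to show that $e^2\le a(M)(\eps\mathsf D+C_\eps\mathsf R)$ for every $\eps>0$.

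Let $0<\delta\le1/4$. If $m\le\delta M$, then $|\xi-\xi'|\ge M/2$, and \eqref{growth} gives $e^2\le C\delta^{2+2i_a}a(M)\mathsf D$. If $m>\delta M$, then $b(m)^2\le C_\delta a(M)B(m)$. Choosing $\delta$ small proves the claim.
\end{proof}

The next lemma is a form of the local boundedness theorem. We include a proof because we need $b(|\nabla v|)$, and not $B(|\nabla v|)$, on the right.

\begin{lemma}\label{osc}
Let $g:B_{4h}\to\mathcal G$ be measurable, and let $v$ be a bounded weak solution of $-\dv\A(g,\nabla v)=F\in L^n(B_{4h})$. Then
\[
\operatorname*{osc}_{B_{2h}}v\le Ch\,b^{-1}\Big(\fint_{B_{4h}}b(|\nabla v|)+\|F\|_{L^n(B_{4h})}\Big).
\]
Moreover, weak solutions of \eqref{Dir} and \eqref{Neu} with $f\in L^n(\Omega)$ are bounded.
\end{lemma}

\begin{proof}
Let $b(s)$ be the quantity in parentheses; we may assume $s>0$. Replace $v$ by $v(h\,\cdot)/(hs)$ and $b$ by $b(s\,\cdot)/b(s)$. This reduces us to the case $h=s=b(1)=1$. We also let $v$ have median zero in $B_3$.

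Testing with $T_\lambda v$ times a cut-off gives $\int_{B_3}B(|\nabla T_\lambda v|)\le C\lambda$. Hence $\int_{B_3}|\nabla T_\lambda v|\le C\sqrt\lambda+C\lambda/b(\sqrt\lambda)$. By Poincar\'e's inequality, there is $\theta\in(0,1)$ with
\begin{equation}\label{decay}
|B_3\cap\{|v|>\lambda\}|\le C\lambda^{-n\theta}\qquad(\lambda\ge1).
\end{equation}

Let $S(r)=\sup_{B_r}|v|$ and $2\le r<\rho\le3$, and suppose $S(\rho)\ge4$. Take a Lipschitz function $\zeta\ge S(\rho)/4$ that equals $S(\rho)/4$ in $B_r$ and $S(\rho)$ near $\partial B_\rho$, with $|\nabla\zeta|\le S(\rho)/(\rho-r)$. Put $N=C_0S(\rho)/(\rho-r)$, where $C_0\ge1$. For $l\ge0$, let $w_l=(v-\zeta-l)_+\one_{B_\rho}$ and $\mu(l)=|\{w_l>0\}|$. For $|\xi_0|\le N$ we have
\[
\A(g,\xi)\cdot(\xi-\xi_0)\ge c\,b(N)|\xi-\xi_0|-CNb(N).
\]
Testing with $w_l$ therefore gives
\[
\int|\nabla w_l|\le CN\mu(l)+\frac C{b(N)}\|w_l\|_{L^{n/(n-1)}} .
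\]
For $C_0$ large, Sobolev's inequality absorbs the last term. Thus $y(l)=\int w_l$ satisfies $y\le CN\mu^{1+1/n}$ and $y'=-\mu$. It follows that $y(l)=0$ for $l\ge CN\mu(0)^{1/n}$. We argue in the same way for $-v$ and use \eqref{decay}, obtaining
\[
S(r)\le\frac14S(\rho)+\frac{CS(\rho)^{1-\theta}}{\rho-r}\le\frac12S(\rho)+\frac C{(\rho-r)^{1/\theta}} .
\]
The final bound is trivial when $S(\rho)<4$. The iteration lemma \cite[Lemma 6.1]{Gi} now gives $S(2)\le C$.

For the last assertion, apply the argument with $w_l$ in all of $\Omega$, choosing $N$ so that $\|f\|_{L^n}/b(N)$ is small. Take $\zeta=0$ for \eqref{Dir}, and $\zeta$ equal to a median of $u$ for \eqref{Neu}.
\end{proof}

\section{A global integral inequality on level sets}\label{S4}

Fix $0<\sigma\le\min\{1,1+i_a\}$ and put $\Theta(t)=t^\sigma+t^{-\sigma}$.

\begin{theorem}\label{level}
Let $\Omega$ be a bounded Lipschitz domain, and let $u$ be a weak solution of \eqref{Dir} or \eqref{Neu} with $f\in BV(\Omega)\cap L^n(\Omega)$. Assume that
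\begin{equation}\label{hyp}
\int_{\{U>s\}}\kappa^2|V|\,dx<\infty\qquad\text{for every }s>0 .
\end{equation}
Let $f=f_0+f_1$ with $f_0,f_1\in BV(\Omega)\cap L^2(\Omega)$. Then, for all $s,\lambda>0$,
\begin{equation}\label{L}
\begin{split}
\frac1{b(s)}\int_{\{s<U\le2s\}}|DV|^2\,dx\le{}&C\|f_0\|_{BV}\\
&+C\int_{\{U>cs\}}\Big(\kappa^2|V|+\kappa|f_0|+\frac{f_1^2}{|V|}+|V|\,\Theta(U/\lambda)\Big)dx .
\end{split}
\end{equation}
The constants $C$ and $c\in(0,1)$ depend only on $a,\Omega,\sigma$.
\end{theorem}

\begin{proof}
We may assume that $f_1$ is bounded. In the general case, move $f_1-T_jf_1$ into $f_0$ and let $j\to\infty$. This term tends to zero in $BV\cap L^2$, and $\kappa\one_{\{U>cs\}}\in L^2$ by \eqref{hyp}.

We work with equation \eqref{refl} in a chart $\OO$. Interior balls are also charts, with $\Phi$ the identity and $g=I$. Let $\eta\in C_c^\infty(\OO)$ with $0\le\eta\le1$. The constants may depend on $\eta$.

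\smallskip
\textit{Step 1: the difference inequality.} Let $\psi$ be the odd Lipschitz function with
\[
\psi'(t)=\one_{(s,2s)}(t)+\frac s{t\,\Theta(t/\lambda)}\one_{(s,\infty)}(t)\qquad(t>0).
\]
Then $\psi=0$ on $[-s,s]$, $0\le\psi'\le2$ and $|\psi|\le Cs$. Consequently,
\begin{equation}\label{aver}
\int_{B_1}\psi'(\xi\cdot z)\,dz\le\frac{Cs}{|\xi|}\one_{\{|\xi|>s\}} .
\end{equation}

For small $h>0$ and $(x,z)\in\operatorname{supp}\eta\times B_1$, write $y=x+hz$ and $\Delta_hG=(G(y)-G(x))/h$. Unless otherwise indicated, double integrals are taken over this product, with respect to $dx\,dz$. Put
\begin{gather*}
w=w_h=\Delta_hv,\qquad M=|\nabla v(x)|+|\nabla v(y)|,\qquad m=\min\{|\nabla v(x)|,|\nabla v(y)|\},\\
\mathsf D_h=a(M)|\nabla_xw|^2,\qquad\E_h=\iint\eta^2\psi'(w)\mathsf D_h,
\end{gather*}
with $\mathsf D_h=0$ where $M=0$. The energy $\E_h$ is finite because $v\in W^{1,B}$. We split the set $\{|w|>s\}$ into
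\[
G_h=\{|w|>s,\ M\ge s/2\},\qquad E_h=\{|w|>s,\ M<s/2\}.
\]

Test the equation $-\dv\Delta_h[\A(g,\nabla v)]=\Delta_hF$ with $\eta^2\psi(w)$, integrate in $z$, and apply Lemma \ref{alg}. In the term that contains $\nabla\eta$, use Young's inequality on $G_h$, where $\psi(w)^2/\psi'(w)\le Cs|w|\Theta(|w|/\lambda)$. On $E_h$, use $|\Delta_h[\A(g,\nabla v)]|\le Cb(s)/h$. We obtain
\begin{equation}\label{disc}
\E_h\le C\Big(I_1+I_2+I_3(f_0)+I_3(f_1)+s\,b(s)\frac{|E_h|}h\Big),
\end{equation}
where, with $F_j=\sqrt{\det g}\,\tilde f_j$,
\begin{gather*}
I_1=\iint\eta^2\psi'(w)|\Delta_hg|^2B(m),\qquad I_2=s\iint_{G_h}a(M)\,|w|\,\Theta(|w|/\lambda),\\
I_3(f_j)=\Big|\iint\eta^2\psi(w)\Delta_hF_j\Big| .
\end{gather*}

As $h\to0$, we have $w\to\nabla v\cdot z$ and $M\to2|\nabla v|$ in measure. The sets $\{|\nabla v\cdot z|=s\}$ and $\{|\nabla v\cdot z|=2s\}$ are null. Hence $\psi'(w)\to\psi'(\nabla v\cdot z)$ in measure, and both $\one_{G_h}$ and $\one_{\{|w|>s\}}$ tend to $\one_{\{|\nabla v\cdot z|>s\}}$ in measure.

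\smallskip
\textit{Step 2: the error produced by the metric.} Let $J=\int_{\OO\cap\{|\nabla v|>cs\}}K^2b(|\nabla v|)$, which is finite by \eqref{hyp}. We claim that, for a suitable $c$ and all small $h$,
\begin{equation}\label{metric}
I_1\le CsJ,\qquad\iint_{\{|w|>s\}}|\Delta_hg|^2\le\frac{CJ}{b(s)} .
\end{equation}

Cover $\operatorname{supp}\eta$ by balls $Q_i$ of radius $h$ such that the balls $4Q_i\subset\OO$ have bounded overlap. Only the indices with $\operatorname{osc}_{2Q_i}v>sh$ contribute to \eqref{metric}. For these, Lemma \ref{osc} gives
\[
\fint_{4Q_i}b(|\nabla v|)+\|F\|_{L^n(4Q_i)}\ge c_1b(s).
\]
If $h$ is small, then $\|F\|_{L^n(4Q_i)}\le c_1b(s)/2$ for all $i$. By \eqref{growth} we can fix $c$ so that $b(cs)\le c_1b(s)/4$. Then
\begin{equation}\label{Ni}
b(s)+\fint_{4Q_i}\big(b(|\nabla v|)+h|F|\big)\le CN_i,\qquad N_i:=\fint_{4Q_i}b(|\nabla v|)\one_{\{|\nabla v|>cs\}} .
\end{equation}

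Given $l\in\R$, test \eqref{refl} with $\psi((v-l)/h)$ times a cut-off between $2Q_i$ and $4Q_i$. Since $|\psi|\le Cs$, inequality \eqref{Ni} gives
\begin{equation}\label{cacc}
\fint_{2Q_i}\psi'\Big(\frac{v(y)-l}h\Big)B(|\nabla v(y)|)\,dy\le CsN_i .
\end{equation}
Let $g_i$ be the mean of $g$ on $4Q_i$. We have $dz=h^{-n}dy$ and
\[
|g(x)-g(y)|^2B(m)\le2|g(x)-g_i|^2B(|\nabla v(y)|)+2|g(y)-g_i|^2B(|\nabla v(x)|).
\]
Since $\psi'$ is even, the two terms give the same integral over $2Q_i\times2Q_i$. Apply \eqref{cacc} with $l=v(x)$, and then \eqref{oscg}. The part of $I_1$ with $x\in Q_i$ is at most
\[
CsN_i\,h^{-2}\int_{4Q_i}|g-g_i|^2\le Cs\int_{4Q_i\cap\{|\nabla v|>cs\}}K^2b(|\nabla v|).
\]
Summing over $i$ proves the first inequality in \eqref{metric}. The second follows from \eqref{oscg} in the same way, because $1\le CN_i/b(s)$.

\smallskip
\textit{Step 3: the terms $I_2$ and $I_3(f_0)$.} On $G_h$ we have
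\[
a(M)\,|w|\,\Theta(|w|/\lambda)\le C_{s,\lambda}\,a(M)|w|^{1+\sigma}\le C_{s,\lambda}\big(B(M)+B(|w|)\big).
\]
Here we used $\sigma\le1$ and, when $|w|>M$, the inequality $b(M)(|w|/M)^\sigma\le b(|w|)$. Also $B(|w|)\le\int_0^1B(|\nabla v(x+\tau hz)|)\,d\tau$. Hence the integrands of $I_2$ are uniformly integrable. Since $t\Theta(t/\lambda)$ is nondecreasing, Vitali's theorem gives
\begin{equation}\label{I2}
\limsup_{h\to0}I_2\le Cs\int_{\{|\nabla v|>s\}}b(|\nabla v|)\,\Theta(|\nabla v|/\lambda)<\infty .
\end{equation}

Next, $|\Delta_hF_0|\le C|\Delta_h\tilde f_0|+C|\tilde f_0(x)||\Delta_hg|$. The first term has integral at most $C\|f_0\|_{BV}$. The second, restricted to $\{|w|>s\}$, is uniformly integrable, by \eqref{metric} and because $f_0\in L^2$. Since $\Delta_hg\to Dg\,z$ a.e.\ and $|Dg|\le CK$, we get
\begin{equation}\label{I3}
\limsup_{h\to0}I_3(f_0)\le Cs\|f_0\|_{BV}+Cs\int_{\{|\nabla v|>s\}}K|\tilde f_0|<\infty .
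\end{equation}

\smallskip
\textit{Step 4: the set $E_h$ has measure $O(h^2)$.} In this step the constants may depend on everything except $h$. Steps 1--3 apply in particular to the splitting $f_0=f$, $f_1=0$. Thus, for every level $s$, every cut-off $\eta$ and all small $h$,
\begin{equation}\label{boot1}
\E_h\le C\big(1+|E_h|/h\big).
\end{equation}

We now bound $|E_h|$ by energies. For a.e.\ $x$ and a.e.\ unit vector $e$, the function $q(r)=|v(x+re)-v(x)|/r$ is locally absolutely continuous for $r>0$, and
\[
q(0^+)=|\nabla v(x)\cdot e|,\qquad rq'(r)\le|\nabla v(x+re)|-q(r).
\]
Let $(x,z)\in E_h$ and $e=z/|z|$. Then $|\nabla v(x)|<s/2$ and $q(h|z|)>s$. Hence $q$ crosses the interval $(3s/4,s)$, and
\begin{equation}\label{ray}
\frac s4\le\int_0^h\one_{\{3s/4<q(r)<s\}}\Big(|\nabla v(x+re)|-\frac{3s}4\Big)_+\frac{dr}r .
\end{equation}
Let $h_j=2^{-j}h$. For $h_j/2<r<h_j$, put $z'=re/h_j$. Where the integrand in \eqref{ray} is nonzero, we have $|\nabla v(x)|\le\frac23|\nabla v(x+re)|$, and therefore
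\[
|\nabla v(x+re)|\le Ch_j^2\,\mathsf D_{h_j}(x,z'),\qquad s/4<|w_{h_j}(x,z')|<s .
\]
Let $\E'$ be the energy defined with the level $s/4$ and with a cut-off equal to $1$ on $\operatorname{supp}\eta$. The corresponding $\psi'$ has a positive lower bound on $(s/4,s)$. Also $de\,dr/r\le C\,dz'$. Integrating \eqref{ray} over $E_h$ therefore gives
\begin{equation}\label{boot2}
|E_h|\le C\sum_{j\ge0}h_j^2\,\E'_{h_j} .
\end{equation}

Both \eqref{boot1} and \eqref{boot2} hold for all levels and all cut-offs. We start from $|E_h|=O(1)$ and apply them in turn. This gives $\E_h=O(1/h)$, then $|E_h|=O(h)$, then $\E_h=O(1)$, and finally $|E_h|=O(h^2)$.

\smallskip
\textit{Step 5: the term $I_3(f_1)$.} We have $\Delta_hF_1=z\cdot\nabla_x\bar F$, where $\bar F=\int_0^1F_1(x+\tau hz)\,d\tau$ is bounded and tends to $F_1$ in measure. Integrate by parts. On $E_h$ we have $|\nabla_xw|\le s/h$, and on $G_h$ we use Young's inequality. By Step 4,
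\[
I_3(f_1)\le\eps\E_h+C_\eps\iint_{G_h}\frac{\bar F^2\psi'(w)}{a(M)}+Cs\iint_{\{|w|>s\}}|\bar F|+O(h).
\]
On $G_h$ we have $1/a(M)\le M/b(s/2)$, so the integrands are uniformly integrable. By \eqref{aver}, the upper limit of the sum of the two integral terms is at most
\begin{equation}\label{I4}
C_\eps s\int_{\{|\nabla v|>s\}}\Big(\frac{\tilde f_1^{\,2}}{b(|\nabla v|)}+b(|\nabla v|)\Big).
\end{equation}
We fix $\eps$ so that $\eps\E_h$ can be absorbed in \eqref{disc}.

\smallskip
\textit{Step 6: conclusion.} In $\OO^+$ we have $\nabla v=D\Phi^T(\nabla u)\circ\Phi$, and $\nabla u$ is a $C^1$ function of $V$ where $V\ne0$. By (R1), $\nabla_xw\to Hz$ in measure on $\{\nabla v\ne0\}$, where the matrix $H$ is given by the chain rule. In particular,
\[
|DV|\circ\Phi\le Ca(|\nabla v|)\big(|H|+K|\nabla v|\big).
\]
Let $\mathcal S=\{2s\le|\nabla v|\le4\Lambda s\}$. At a point of $\mathcal S$, the set $\{z\in B_1:s<|\nabla v\cdot z|<2s\}$ has measure at least $c$. The integral of $|Hz|^2$ over this set is therefore at least $c|H|^2$. By Fatou's lemma,
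\[
\frac1{b(s)}\int_{\mathcal S\cap\OO^+}\eta^2\,|DV|^2\circ\Phi\le\frac Cs\liminf_{h\to0}\E_h+CJ ,
\]
with $\OO$ in place of $\OO^+$ for an interior chart. We bound the right-hand side by means of \eqref{disc}, \eqref{metric}, \eqref{I2}, \eqref{I3}, \eqref{I4} and Step 4.

Now replace $s$ by $s/(2\sqrt\Lambda)$. Since $\Lambda^{-1/2}U\circ\Phi\le|\nabla v|\le\Lambda^{1/2}U\circ\Phi$, the set $\mathcal S$ then contains $\{s<U\circ\Phi\le2s\}$. Finally, change variables and sum over finitely many fixed charts whose sets $\{\eta=1\}$ cover $\Omega$. This gives \eqref{L}.
\end{proof}

\section{Proofs of the main results}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{condk}, the function $\omega$ in \eqref{omega} satisfies $0<m_k\le t\omega'(t)/\omega(t)\le C$.

\smallskip
\textbf{Part (a).} On $\{U>s\}$ we have $|V|\le|Z|^2/\omega(s)$, so \eqref{hyp} holds. Take $\sigma=\min\{1,1+i_a,m_k/2\}$ and $\lambda=s$ in \eqref{L}. Multiply by $\omega(s)/s$ and integrate over $s\in(s_1,s_2)$. Since $\int_0^{t/c}\omega(s)\Theta(t/s)\frac{ds}s\le C\omega(t)$, Fubini's theorem gives
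\begin{equation}\label{int}
\begin{split}
\int_{\{2s_1<U\le s_2\}}\Xi\le{}&C\|\kappa Z\|_{L^2}^2+C\omega(s_2)\|f_0\|_{BV}\\
&+C\int_{\{U>cs_1\}}\omega(\min\{U,s_2\})\Big(\kappa|f_0|+\frac{f_1^2}{b(U)}\Big).
\end{split}
\end{equation}

\textit{Step 1: small gradients.} Take $f_0=f$, $s_1=\delta\in(0,1)$ and $s_2=2$. Put
\[
I(\delta)=\int_{\{2\delta<U\le2\}}\Xi,\qquad A=\|\kappa Z\|_{L^2}^2+\|f\|_{BV}+\|f\|_{L^2}^2 .
\]
The set $\{U>2\}$ contributes at most $CA$ to the last integral in \eqref{int}. On $\{c\delta<U\le2\}$ the integrand equals $\kappa|Z|\,|f|\,(\omega(U)/b(U))^{1/2}$. We estimate it in two ways.

First, $\omega(U)/b(U)\le C\delta^{-1-s_a}$ on this set, so $I(\delta)\le CA\delta^{-1-s_a}$. Second, $|f|\le\sqrt n\,|DV|$, so Young's inequality gives
\[
I(\delta)\le C_\eps A+\eps I(c\delta/2).
\]
Iterate this with $\eps=\frac12(c/2)^{1+s_a}$. By the first bound the remainder tends to zero. Hence $\int_{\{U\le2\}}\Xi\le CA$.

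\smallskip
\textit{Step 2: large gradients.} Take $f_1=f$, $s_1=1$ and $s_2=\ell>2$. By \eqref{int}, the integral $I_\ell=\int_{\{2<U\le\ell\}}\Xi$ is finite. Let $\zeta$ be the function $(\omega b)^{1/2}$ evaluated at $\min\{\max\{U,2\},\ell\}$. It is a Lipschitz function of $V$, and
\[
\|\zeta\|_{W^{1,2}}^2\le C\big(1+\|Z\|_{L^2}^2+I_\ell\big).
\]
Let $2\le T\le\ell$. On $\{U>T\}$ we have $\omega(\min\{U,\ell\})/b(U)\le\zeta^2/b(T)^2$. Since $r\ge n$ and $r>2$, inequality \eqref{int} and the inequalities of H\"older and Sobolev give
\[
I_\ell\le C\|\kappa Z\|_{L^2}^2+C_T\|f\|_{L^2}^2+\frac{C_r\|f\|_{L^r}^2}{b(T)^2}\big(1+\|Z\|_{L^2}^2+I_\ell\big).
\]
Fix $T$ so that the last coefficient is at most $1/2$, and let $\ell\to\infty$. Together with Step 1 and \eqref{chain}, this proves (a).

\smallskip
\textbf{Part (b).} The function $(\omega b)^{1/2}$ is an increasing homeomorphism of $[0,\infty)$. Hence $\nabla u=P(Z)$, where $P$ is continuous and $P(Y)$ is a positive multiple of $Y$ for $Y\ne0$. By Lemma \ref{parallel}, the trace of $Z$ is parallel to $\nu$.

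There is $r_0>0$ such that every $\Sigma(x,\rho)$ with $\rho\le r_0$ lies in a single Lipschitz graph. On such a graph, the angle $\vartheta$ between two normals stays away from $\pi$, so $|\nu(y)-\nu(y')|\le C\sin\vartheta$. Consequently, for a.e.\ $y,y'\in\Sigma(x,\rho)$,
\begin{align*}
|Z(x)|\,|\nu(y)-\nu(y')|&\le C\operatorname{dist}(Z(x),\R\nu(y))+C\operatorname{dist}(Z(x),\R\nu(y'))\\
&\le C|Z(x)-Z(y)|+C|Z(x)-Z(y')| .
\end{align*}
Square this and average in $y$ and $y'$. The radii larger than $r_0$ contribute at most $2/r_0$ to \eqref{kappa}. Hence $\kappa|Z|\le C(|Z|+Z^\sharp)$, and Lemma \ref{sharp} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
By Lemma \ref{sharp}, $\kappa\in L^2(\Omega)$, so \eqref{hyp} holds. Use \eqref{L} with $f_0=f$ and $\lambda=1$. The function $|V|\Theta(U)$ is bounded, because $U$ is bounded and $\sigma\le1+i_a$. Hence
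\begin{equation}\label{dyadic}
\int_{\{s<U\le2s\}}|DV|^2\le C'b(s)\qquad\text{for all }s>0,
\end{equation}
where $C'$ depends also on $\|f\|_{BV}$, $\|f\|_{L^2}$ and $\|U\|_{L^\infty}$. Recall that $DV=0$ a.e.\ in $\{V=0\}$. Summing \eqref{dyadic} over dyadic levels and using \eqref{growth}, we obtain \eqref{weak}.

For every $k$, the values of $\omega$ on an interval $[s,2s]$ are comparable. With $N=1+\|U\|_{L^\infty}$, inequality \eqref{dyadic} gives
\[
\int_\Omega\Xi\le CC'\sum_{j\ge1}\omega(2^{-j}N)\le CC'\int_0^Na(t)^{2k-1}\,dt .
\]
Under \eqref{dini} the right-hand side is finite, and $\omega$ is bounded on $(0,N)$. Thus $Z$ is bounded, and \eqref{chain} applies.

For the last assertion, assume $B_\rho(0)\subset\Omega$. Take $\gamma\in C_c^\infty(0,\rho)$ with $\gamma(t)=t-\rho/2$ near $\rho/2$. The field $V=\gamma(|x|)x/|x|$ is the stress of a radial function $u\in C_c^1(\Omega)$. This function solves both problems, with $f=-\dv V\in C_c^\infty(\Omega)$.

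Suppose $Z\in W^{1,2}(\Omega)$. Its radial component is continuous near $|x|=\rho/2$ and changes sign there, so it vanishes there. By Hardy's inequality, $|Z|^2/(|x|-\rho/2)^2$ is integrable near that sphere. The substitution $|x|-\rho/2=b(t)$ gives $\int_0\omega(t)b'(t)/b(t)\,dt<\infty$, which is \eqref{dini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
By (R2) and Theorem \ref{endpoint}, (i) implies (ii). Clearly (ii) implies (iii) and (iv).

\smallskip
\textbf{(iii) implies (i).} We recall the proof of Hopf's lemma in this setting. Comparison with radial solutions in balls shows that $u>0$ in $\Omega$. Let $\varrho$ be a regularized distance \cite{Li}. Near $\partial\Omega$ it satisfies $\varrho\approx d$, $|\nabla\varrho|\approx1$ and $|D^2\varrho|\le C\varrho^{\alpha-1}$. The Hessian of $\varrho+\varrho^{1+\alpha/2}$ equals
\[
\tfrac\alpha2\big(1+\tfrac\alpha2\big)\varrho^{\alpha/2-1}\nabla\varrho\otimes\nabla\varrho+O(\varrho^{\alpha-1}).
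\]
By \eqref{conda}, the function $\eps(\varrho+\varrho^{1+\alpha/2})$ is therefore a subsolution of the homogeneous equation in a boundary strip that does not depend on $\eps$. For small $\eps$, comparison gives $u\ge cd$ in that strip.

Since $u\in C^1(\overline\Omega)$, it follows that $|Z|\ge c$ near $\partial\Omega$. Theorem \ref{main}(b) gives $\kappa\in L^2(\Omega)$, and Lemma \ref{sharp} gives (i).

\smallskip
\textbf{(iv) implies (i).} Let $0\in\partial\Omega$ and $\nu(0)=-e_n$. Fix $j<n$, and take $\gamma\in C_c^\infty(0,2)$ with $\gamma(1)=1$. Put
\[
W(x)=\gamma(|x+e_j|)\frac{x+e_j}{|x+e_j|}.
\]
This smooth field is the stress of a function $w\in C_c^1(B_3)$. It satisfies $W(0)=e_j$, and $W_n=0$ on $\{x_n=0\}$.

Let $\Omega_\eps=\Omega/\eps$ and $D_\eps=\Omega_\eps\cap B_4$. As $\eps\to0$, we have $W\cdot\nu\to0$ uniformly on $\partial\Omega_\eps$. Fix $\chi\in C_c^\infty(B_3\cap\{x_n>0\})$ with integral $1$. Choose $c_\eps\to0$ so that $f_\eps=-\dv W+c_\eps\chi$ has zero mean in $\Omega_\eps$. Let $u_\eps$ solve the Neumann problem in $\Omega_\eps$ with source $f_\eps$, normalized so that $u_\eps-w$ has zero mean in $D_\eps$.

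The trace and Poincar\'e inequalities hold in $D_\eps$ uniformly for small $\eps$. Testing with $u_\eps-w$, we get
\[
\int_{\Omega_\eps}\big(a(|\nabla u_\eps|)\nabla u_\eps-W\big)\cdot\nabla(u_\eps-w)\le o(1)\,\|\nabla(u_\eps-w)\|_{L^1(D_\eps)} .
\]
Hence $\int_{D_\eps}B(|\nabla u_\eps|)$ is bounded and, by strict monotonicity, $\nabla u_\eps-\nabla w\to0$ in measure on $D_\eps$. By (R2), the functions $u_\eps$ are bounded in $C^{1,\beta}(\overline{\Omega_\eps}\cap B_1)$. Therefore $\nabla u_\eps(0)\to\nabla w(0)=b^{-1}(1)e_j$.

The function $\eps u_\eps(\cdot/\eps)$ solves \eqref{Neu} in $\Omega$ with a smooth source. Fix a small $\eps$ and let $j$ vary. By (iv), we obtain fields $Z_1,\dots,Z_{n-1}\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ that are tangent to $\partial\Omega$ and linearly independent at $0$. Near $0$, their normalized vector product belongs to $W^{1,2}$, and its trace is $\nu$ up to a fixed sign. So $\nu\in W^{1/2,2}$ near every boundary point.
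\end{proof}

\begin{proof}[Proof of Corollary \ref{L2}]
Suppose first that $f$ is smooth. Then $V\in W^{1,2}(\Omega)$ by Theorem \ref{geom}, and $\kappa V\in L^2(\Omega)$ because $V$ is bounded. Use \eqref{int} with $k=1$, so that $\omega=b$, and with $f_1=f$. Letting $s_1\to0$ and $s_2\to\infty$, we get
\[
\|DV\|_{L^2}^2\le C\|\kappa V\|_{L^2}^2+C\|f\|_{L^2}^2 .
\]
We have $\kappa\le Cd^{\alpha-1}$. The trace inequality on vertical translates of the boundary graphs gives, for small $\delta$,
\[
\|\kappa V\|_{L^2}^2\le C\delta^{2\alpha-1}\|V\|_{W^{1,2}}^2+C_\delta\|V\|_{L^2}^2 .
\]
Moreover, $\|V\|_{L^2}\le\eps\|DV\|_{L^2}+C_\eps\|V\|_{L^1}$, and $\|V\|_{L^1}\le C\|f\|_{L^1}$ by (R3). Choosing first $\delta$ and then $\eps$ small, we obtain the upper bound. By (R3) and weak compactness, it extends to all $f\in L^2(\Omega)$. The lower bound follows from $f=-\dv V$.
\end{proof}

\section{Weak integrability of the inverse of the gradient}\label{S6}

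\begin{proof}[Proof of Theorem \ref{inverse}]
Here the constants may depend on $u$, $f$ and $\tau$. By (R1) and \eqref{weak},
\[
\tau^2\,|E\cap\{|V|\le t\}|\le n\int_{\{|V|\le t\}}|DV|^2\le Ct .
\]
This is the first assertion.

Let $E=\Omega$ and $\theta=s_a/(1+s_a)\in(\frac12,1)$. Then $U>0$ a.e. Since $U$ is bounded, \eqref{growth} gives $1/a(U)\le C|V|^{-\theta}$. Put $H=|DV|/a(U)$. By \eqref{weak} and a dyadic decomposition, for all $t,\lambda>0$,
\[
|\{H>\lambda\}|\le|\{|V|\le t\}|+\frac C{\lambda^2}\int_{\{|V|>t\}}\frac{|DV|^2}{|V|^{2\theta}}\le Ct+\frac{Ct^{1-2\theta}}{\lambda^2} .
\]
The choice $t=\lambda^{-1/\theta}$ shows that $H\in L^{1/\theta,\infty}(\Omega)\subset L^1(\Omega)$.

Finally, let $\chi_j$ be as in Section \ref{S2}. The gradients of the fields $\chi_j(U)\nabla u$ converge a.e.\ and are dominated by $CH$. Hence $\nabla u\in W^{1,1}(\Omega)$ and $|D^2u|\le CH$.
\end{proof}

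\end{document}
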